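# Two-Point Shortest Path Queries in a Polygonal Domain in $O(n^{6+\varepsilon})$ Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any $\varepsilon>0$, a polygonal domain with $n$ vertices can be stored in $O(n^{6+\varepsilon})$ space so that the geodesic distance between any two query points is found in $O(\log n)$ time. The best earlier bounds, due to de Berg, Miltzow, and Staals, are $O(n^{10+\varepsilon})$ space for this query time and $O(n^{9+\varepsilon})$ space for $O(\log^2 n)$ query time. Our structure also gives a trade-off with $O(n^{6+\varepsilon}/\ell)$ space and $O(\ell\log n)$ query time. Finally, we reduce line queries on an $n\times n$ Cartesian product to the problem. This suggests that the optimal exponent is at least $4$. We do not close the gap between $4$ and $6$.

## 1 Introduction

Let $P$ be a polygonal domain with $n$ vertices, which may have holes. The Two-Point-Shortest-Path problem asks for a data structure that takes $s,t\in P$ and returns the length $d(s,t)$ of a shortest path between them in $P$. Our structure also identifies the first and last vertex of such a path, so the path can be reported in time linear in its number of edges.

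**Motivation.** Two-point queries are a basic tool for geodesic problems. Without holes they need only linear space [10]. With holes, even polylogarithmic query time has so far required about $n^9$ space.

### 1.1 Related work

Chiang and Mitchell [6] gave the first structures with polylogarithmic query time. De Berg, Miltzow, and Staals [3] improved them by combining cutting trees with general-purpose lower envelope structures. They note that storing the envelope of $m$ four-variate functions in $O(m^{4+\varepsilon})$ space would lower their exponent to $8$.

Wang [17] recently gave bounds in terms of the worst-case size $\Psi$ of the shortest path map equivalence decomposition. It is known only that $\Psi=\Omega(n^4)$ and $\Psi=O(n^{10})$, so the bounds of [3] have remained the best.

| Year | Paper | Space | Query | Comments |
|---|---|---|---|---|
| 1989 | [10] | $n$ | $\log n$ | no holes |
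| 1999 | [6] | $n^{11}$ | $\log n$ | |
| 1999 | [6] | $n^{10}\log n$ | $\log^2 n$ | |
| 2008 | [11] | $n^2$ | $h\log n$ | $h$ holes |
| 2023 | [3] | $n^{10+\varepsilon}$ | $\log n$ | |
| 2023 | [3] | $n^{9+\varepsilon}$ | $\log^2 n$ | |
| 2026 | [17] | $n^8+n\Psi$ | $\log n$ | |
| 2026 | [17] | $(n^7+\Psi)\log n$ | $\log^2 n$ | |
| | here | $n^{6+\varepsilon}$ | $\log n$ | |

For the different problem of queries on a convex polyhedron, Wang [16] obtains $O(n^{6+\varepsilon})$ space. Agarwal, Ezra, and Sharir [1] give near-optimal decompositions for envelopes of general trivariate functions. Our functions have four variables, and we exploit their special form.

### 1.2 Results

**Theorem 1 (Main Theorem).** *For every constant $\varepsilon>0$, the Two-Point-Shortest-Path problem can be solved with $O(n^{6+\varepsilon})$ space and expected preprocessing time, and $O(\log n)$ query time.*

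The next theorem improves the trade-off of [3], which has $O(n^{9+\varepsilon}/\ell^{4+O(\varepsilon)})$ space and $O(\ell\log^2n)$ query time.

**Theorem 2.** *For every constant $\varepsilon>0$ and integer $1\le \ell\le n$, the problem can be solved with $O(n^{6+\varepsilon}/\ell)$ space and expected preprocessing time, and $O(\ell\log n)$ query time.*

For the lower bound, let $A,B\subseteq\{1,\dots,L\}$ have size $n$. A *product line query* consists of integers $1\le a,b\le L$ and $|c|\le L^2$. It asks whether some $(x,y)\in A\times B$ satisfies $ax+c=by$.

**Theorem 3.** *A Two-Point-Shortest-Path structure with space $S(n)$ and query time $Q(n)$ answers product line queries with space $S(O(n))+O(1)$ and query time $Q(O(n))+O(1)$.*

### 1.3 Discussion

**Applications.** Bae, Korman, and Okamoto [2] find the geodesic diameter by testing $O(n^7)$ candidate pairs with two-point queries. With Theorem 1 their algorithm takes $O(n^7\log n)$ expected time, down from $O(n^{7.4+\varepsilon})$ [3].

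**Challenges.** Two costs multiply in [3]. Deciding which candidate paths avoid the obstacles produces about $n^4$ subproblems, and each subproblem needs an envelope of $n$ functions. An optimal envelope structure alone therefore stops at $n^8$. To go further, we show that most subproblems have simple envelopes.

**Lower bounds.** The quadratic lower bound in [3] assumes that polylogarithmic line queries on $m$ points need $\Omega(m^2)$ space. If this also holds for the $m=n^2$ points of a Cartesian product, Theorem 3 gives a lower bound of $\Omega(n^4)$. This assumption is stronger than theirs and is unproven.

### 1.4 Organization

Section 2 outlines the proof. Sections 3 and 4 introduce the distance functions and the cuttings. Sections 5 to 7 build the data structure from the inside out. Section 8 proves Theorem 2, and Section 9 proves Theorem 3.

## 2 Proof Overview

**Distance functions.** Each pair of vertices $(u,v)$ gives a function $|su|+d(u,v)+|vt|$. We use it on the product of two polygonal sets, one for $s$ and one for $t$. All these sets together consist of $O(n^2)$ triangles.

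**Lower envelope.** Suppose $k$ functions are usable throughout a product of two triangles. For fixed $s$, their envelope is a weighted Voronoi diagram in $t$. Any function that beats a random sample at $t$ also beats it at one of two Voronoi vertices. These vertices depend only on the two coordinates of $s$, so planar decompositions suffice, and we get about $k^4$ space. If no four functions are ever equal, the space drops to about $k^2$. We prove a bound that interpolates between these cases.

**Cutting trees.** As in [3], a two-level cutting tree selects the usable functions. Four functions are equal only along a curve in $\mathbb R^4$, and we choose the cuttings so that this curve meets few cells. Then $k$ functions whose sets have $\mu$ triangles cost about $\mu^2k^4+\mu^4k^2$ space.

**Sketch of the analysis.** Only about $n^2/\mu$ functions have sets with about $\mu$ triangles. We split them into about $(n/\mu)^2$ subproblems with $k\approx n$. For every $\mu\le n$, the total cost is about $n^6$.

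### 2.1 Conclusion

We have not determined the optimal exponent. To go below $6$ with this approach, both terms of $\mu^2k^4+\mu^4k^2$ must improve. The first already contributes $n^6$ at $\mu=1$, and the second does so at $\mu=n$.

## 3 Decomposing the distance computation

As in [3], we use a real RAM in which operations on a constant number of constant-degree polynomials take constant time. Fix a small constant $\delta>0$, put $r=\lceil n^\delta\rceil$, and assume $n$ is large in terms of $\delta$. The notation $O^*(\cdot)$ hides constants depending on $\delta$ and factors $n^{c\delta}$, where $c$ is an absolute constant. In particular, it hides $r^{O(1)}$ and all polylogarithmic factors. The *cost* of a structure is its expected construction time, which also bounds its expected size.

We use the following results.

* **Envelopes [15].** For fixed $d$, the lower envelope of $m$ constant-degree algebraic $d$-variate functions in general position has $O(m^{d+\delta})$ vertices.
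* **Point location [5].** An arrangement of $m$ constant-degree algebraic surfaces in $\mathbb R^4$ can be preprocessed in $m^{O(1)}$ time for $O(\log m)$-time point location.
* **Visibility [14].** With near-quadratic preprocessing, we can test in $O(\log n)$ time whether $s$ sees $t$. From now on we assume that it does not.
* **Shortest path maps [12].** The augmented shortest path map $\mathit{SPM}(v)$ of a vertex $v$ divides $P$ into $O(n)$ regions and is computable in $O(n\log n)$ time. Each region is the union of the segments from a vertex, its *apex*, to a straight or hyperbolic *base*. Shortest paths from the region to $v$ go first to the apex.

For vertices $u,v$, define on all of $\mathbb R^4$ the function
$$f_{uv}(s,t)=|su|+d(u,v)+|vt|.$$
For $f=f_{uv}$ write $u_f=u$ and $v_f=v$. Let $C_f$ be the union of the regions of $\mathit{SPM}(v)$ with apex $u$.

We enlarge $C_f$ to a polygonal set $X_f$. A region with a straight base is already a triangle. A hyperbolic base is shared by two regions, whose union is a polygon bounded by four segments. We replace each of the two regions by the part of this polygon visible from its apex, which consists of $O(1)$ triangles.

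For $f=f_{uv}$, put $Y_f=X_{f_{vu}}$. Let $\mu_f$ be the larger of the numbers of triangles in $X_f$ and $Y_f$. Discard $f$ if either set is empty. Then
$$\mu_f=O(n),\qquad \sum_f\mu_f=O(n^2). \tag{1}$$

Call $f$ *valid* at $(s,t)$ if $s\in X_f$ and $t\in Y_f$. In that case $s$ sees $u_f$ and $t$ sees $v_f$, so $f(s,t)\ge d(s,t)$.

**General position.** Functions *tie* at a point if they have the same value there. We perturb symbolically [9], adding an independent infinitesimal constant to each function. The triangular cells built below do not depend on these constants. By Sard's theorem, on any flat $A$ spanned by a face of a product of two cells, any $i$ functions tie on a set of dimension at most $\dim A-i+1$, and isolated ties are transversal. The flats $s=u_f$ and $t=v_f$, where $f$ is not smooth, are treated in the same way. Transversal vertices survive small perturbations, so the envelope bound applies to them.

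We also move the query infinitesimally to a *generic* point in the interior of $P\times P$. It then avoids every lower-dimensional set that occurs below. Since $d$ is continuous and the sets $X_f,Y_f$ are closed, an optimal valid function for the perturbed instance is also one for the original instance.

**Observation 4.** *For a generic query there is a valid $f$ with $s\in C_f$ and $f(s,t)=d(s,t)$.*

*Proof.* Let $u$ and $v$ be the first and last vertex of a shortest path. Its part from $s$ to $v$ is a shortest path, and the first vertex of such a path is unique for generic $s$. So $s\in C_{f_{uv}}$. Symmetrically, $t\in C_{f_{vu}}$. ∎

The sets $C_f$ can be complicated. The next lemma covers any subfamily of them by few simple sets with little overlap.

**Lemma 5.** *Given $N$ functions, we can compute in $O^*(Nn)$ time $O(N\log n)$ trapezoids, each labeled with one of the functions, with two properties:*

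* *A generic point of $C_f$ lies in a trapezoid labeled $f$.*
* *A generic point lies in $O(n\log n)$ trapezoids.*

*Proof.* We treat each last vertex $v$ separately. Let $U$ be the set of vertices $u$ for which $f_{uv}$ is given. It suffices to find $O(|U|\log n)$ trapezoids, labeled by $U$, that cover no generic point more than $O(\log n)$ times. Rotate so that the vertices have distinct $x$-coordinates.

A *leg* of $u\in U$ is a segment from $u$ to an interior point of a region of $\mathit{SPM}(v)$ with apex $u$. Apart from $u$, it lies in the interior of that region. Hence legs of different vertices are disjoint.

Halve $U$ recursively by vertical lines. This gives a tree of slabs of depth $O(\log n)$. Assign each leg to the smallest slab containing it. Each leaf slab, clipped to a bounding box, becomes a trapezoid labeled with its vertex.

Consider an inner slab with $m$ vertices and splitting line $\lambda$. Its legs cross $\lambda$. We handle those starting on the left; the others are symmetric. Label each crossing point with the vertex of its leg. No alternation $u,u',u,u'$ occurs along $\lambda$: the two legs of $u$ form a triangle with $\lambda$, and $u'$ would lie both inside and outside it. By the Davenport–Schinzel bound of order two, the labels form at most $2m-1$ maximal runs.

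From each run, choose the leg reaching farthest to the right. If the supremum is not attained, take a limit segment. Such segments may touch but do not cross, and we keep them in the order of their runs. The chosen legs induce a vertical decomposition of the right part of the slab into $O(m)$ trapezoids. Make one copy of each trapezoid for the leg directly above it and one for the leg directly below it, labeled accordingly.

Let $s$ be the endpoint of a leg in some run. The chosen leg of that run reaches at least as far right as $s$. Another chosen leg passing between it and $s$ would cross $\lambda$ inside the run, which is impossible. So $s$ lies in a trapezoid with the correct label.

Each level of the tree contributes $O(|U|)$ trapezoids and covers a generic point at most twice. Each region contributes $O(1)$ intervals of crossing points per level, so the construction for $v$ takes $O(n\log^2n)$ time. ∎

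## 4 Cuttings

A *convex arc* is a point, a segment, or a smooth curve whose tangent turns strictly monotonically through less than $\pi$. Let $H$ be a multiset of lines, none containing the convex arc $\gamma$. Let $H(\gamma)$ count the lines that meet the relative interior of $\gamma$. If $\gamma$ is curved, it also counts the lines parallel to a tangent at an interior point.

A line meets $\gamma$ at most twice and is parallel to at most one tangent of a curved arc. So for disjoint subarcs $\gamma_i$ of $\gamma$,
$$\sum_i H(\gamma_i)\le 3|H|. \tag{2}$$

A line *crosses* a cell if it meets its interior. The next lemma combines standard random sampling [7] with a balanced triangulation in the spirit of [8]. We need it because short arcs must meet few cells.

**Lemma 6.** *Let a triangle $\Delta$ be crossed by a multiset $H$ of at most $rj$ lines, with $1\le j\le n^{O(1)}$. At cost $O^*(j)$, we can cut $\Delta$ into $O(r^2\log^2n)$ triangles, each crossed by fewer than $j$ lines. Any fixed convex arc $\gamma\subseteq\Delta$ in general position is cut into $O(\log^2 n)\,(1+H(\gamma)/j)$ pieces in expectation.*

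*Proof.* Sample each line with probability $\min\{1,c\log n/j\}$, for a large constant $c$. Triangulate each face $p_0\dots p_m$ of the sample arrangement in $\Delta$ as follows. A chain $p_a\dots p_b$ yields the triangle spanned by its endpoints and its middle vertex, and we recurse on its two halves.

There are $n^{O(1)}$ possible triangles. One that is crossed by at least $j$ lines avoids the sample with probability at most $n^{-c}$. So with probability at least $1/2$, the sample has size $O(r\log n)$ and every triangle is crossed by fewer than $j$ lines. We repeat until this holds, which at most doubles expectations.

The sample lines cut $\gamma$ into subarcs. Fix a subarc $\gamma'$, its face, and one of the $O(\log n)$ recursion depths. The diagonals of this depth cut off disjoint caps, and at most two caps contain an endpoint of $\gamma'$. Any other diagonal met by $\gamma'$ is crossed twice. By Rolle's theorem, it is parallel to a tangent of $\gamma'$.

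Orient the face counterclockwise. The direction of a diagonal lies between those of the first and last sides of its chain. The tangent directions of $\gamma'$, with both orientations, form two intervals. Among the diagonals with direction in one interval, all but the first and last have all their chain directions in that interval too. Hence the number of diagonals met is at most $6$ plus the number of sides parallel to a tangent of $\gamma'$.

All but three sides of a face lie on sample lines, and different subarcs have different tangent directions. Summing over subarcs and depths gives $O(\log n)(1+x)$ pieces, where $x$ is the number of sample lines counted by $H(\gamma)$. Finally, $\mathbb E[x]=O(H(\gamma)\log n/j)$. ∎

**Cutting trees.** Consider a family of sets, each a union of triangles, with $M\le n^{O(1)}$ supporting lines in total. Each node of the *cutting tree* has a triangular cell and a *threshold* $j$, and fewer than $j$ lines cross the cell. The root cell contains all the sets, and its threshold is the least power of $r$ exceeding $M$. A node with threshold $rj$ gets children with threshold $j$ by Lemma 6. Leaves have threshold $1$.

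All sets are *pending* at the root. At any other node, a set is pending if one of its lines crosses the cell. The *canonical subset* of a node consists of the sets that are pending at its parent, are not pending at the node, and contain its cell. The following facts are immediate.

* The depth is $O(1/\delta)$, so planar point location finds the search path of a point in $O(\log n)$ time.
* The canonical subsets on this path partition the sets containing a generic point.
* There are $O^*((M/j)^2)$ nodes with threshold $j$. Each has a canonical subset of size at most $rj$.
* Each such node costs $O^*(j)$, once the sets are preprocessed for point location.

## 5 A data structure when all functions are valid

Throughout this section, $\Gamma=\Delta\times\Delta'$ is a product of two cells, and $F$ is a set of $k$ functions valid on all of $\Gamma$. We want $\min_{f\in F}f(s,t)$ for $(s,t)\in\Gamma$.

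Validity means that $\operatorname{conv}(\Delta\cup\{u_f\})$ and $\operatorname{conv}(\Delta'\cup\{v_f\})$ lie in $P$. Their interiors therefore contain no vertex of $P$.

We split $F$ into $O(1)$ groups according to the position of $v_f$ relative to the three lines bounding $\Delta'$ (on the line, or on either side). The groups are treated separately, so we assume that all $v_f$ have the same position.

Let $R\subseteq F$ have size $r$, and let $E$ be its lower envelope. A subset of $R$ is *active* if all its functions equal $E$ at a common point of $\Gamma$.

**Lemma 7.** *There are $O(r^{4+\delta})$ active sets. If no four functions of $R$ tie in $\Gamma$, there are $O(r^{2+\delta})$.*

*Proof.* Active sets have size at most five, and those of size five are vertices of the envelope. This proves the first bound.

For the second, we need only count active triples $I$. Let $\Sigma$ be a component of the tie set of $I$ in $\Gamma$ that touches the envelope. No fourth function ties with $I$, so $I$ is on the envelope throughout $\Sigma$. We show that $\Sigma$ meets a two-dimensional face of $\Gamma$. Then $I$ is a vertex of one of $O(1)$ bivariate envelopes, and the bound follows.

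Suppose $(s,t)\in\Sigma$ with $s$ interior to $\Delta$. We claim that we can move within $\Sigma$, keeping $t$ in any given closed face of $\Delta'$ that contains it, until $s\in\partial\Delta$ or $t$ is a corner.

* Suppose two functions of $I$ share their first vertex. Keep $t$ fixed. The tie set in $s$ is then a hyperbola branch, a line, a ray, or the plane. So $s$ can reach $\partial\Delta$.
* Suppose the three first vertices are distinct. For interior $s$, the unit vectors from them towards $s$ are distinct, since otherwise one vertex would be interior to the convex hull of $\Delta$ and another. Three distinct points on a circle are affinely independent, so the two tie equations have an invertible Jacobian in $s$. Move $t$ straight to a corner of its face. By the implicit function theorem and compactness, $s$ follows until the motion ends or $s$ reaches $\partial\Delta$.

The claim also holds with $s$ and $t$ exchanged. Apply it once in each form, as needed. We end with one of $s,t$ at a corner, or with both on the boundary. Either way the point lies in a two-dimensional face. ∎

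For fixed $s$, call $y\in\Delta'$ an *anchor* if three functions of $R$ equal $E$ at $(s,y)$, if two do and $y\in\partial\Delta'$, or if $y$ is a corner. A generic $s$ has finitely many anchors. The following lemma adapts a familiar conflict argument for Voronoi diagrams; see [13].

**Lemma 8.** *For generic $(s,t)\in\Gamma$, there are two anchors $y,y'$ of $s$ such that every $f\in F$ with $f<E$ at $(s,t)$ also has $f<E$ at $(s,y)$ or at $(s,y')$.*

*Proof.* We suppress $s$. The triangle inequality gives the following fact.

> (∗) If $f<g$ at a point $p$, then $f<g$ on the segment $pv_f$, and at every point $z$ such that $p$ lies on the segment $v_gz$.

Let $g\in R$ equal $E$ at $t$. Follow the ray from $v_g$ through $t$ to the last point $x\in\Delta'$ at which $g=E$. Since $t$ is generic, $x$ is not an anchor. If $f<E$ at $t$, then $f<g$ at $x$ by (∗).

*Case 1: $x$ is interior to $\Delta'$.* Exactly one other $h\in R$ equals $E$ at $x$. By general position, $v_h\ne v_g$, and $\{g=h\}$ is a line or a hyperbola branch separating $v_g$ from $v_h$. Follow this curve from $x$ in both directions to the first anchors $y$ and $y'$. On the arc between them, $g=h=E$.

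Let $D$ be the union of the segments from $v_g$ and $v_h$ to this arc. Then $D\subseteq P$, and $x$ is interior to $D$. The boundary of $D$ lies in the four segments joining $v_g,v_h$ to $y,y'$.

The vertex $v_f$ is not interior to $P$, so it is not interior to $D$. Hence $xv_f$ meets one of the four segments. At the meeting point, $f<g$ and $f<h$ by (∗). Applying (∗) along that segment gives $f<E$ at $y$ or $y'$.

*Case 2: $x$ lies on a side $e$ of $\Delta'$.* Let $y,y'$ be the nearest anchors on $e$ on either side of $x$. Then $g=E$ on $yy'$, and the triangle $D=v_gyy'$ lies in $P$.

The ray leaves $\Delta'$ at $x$, so $v_g$ lies strictly on the inner side of the line of $e$. By our grouping, so does $v_f$. The segment $xv_f$ thus enters the interior of $D$ and cannot end there. It meets $v_gy$ or $v_gy'$, and we conclude as before. ∎

**Lemma 9.** *Let $k>r$. At cost $O^*(k)$, we can compute a random $R\subseteq F$ of size $r$ and a family of lists, each with at most $k/r^{1-\delta}$ functions of $F$, such that:*

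1. *The number of lists is at most a constant times the number of active sets of $R$.*
2. *A query finds, in $O(\log n)$ time, one function of $R$ and two lists that together contain the minimizer.*
3. *Any four given functions all belong to $R$ with probability $O((r/k)^4)$.*

*Proof.* Choose $R$ uniformly at random. An anchor is determined by a triple, by a pair and a side of $\Delta'$, or by one function and a corner. Fix such a choice, with function set $I$. Outside a lower-dimensional set of $s$, the corresponding tie points form $O(1)$ graphs of continuous maps $y\colon U\to\Delta'$. Here each $U\subseteq\Delta$ is open, and both $U$ and $y$ have constant complexity.

On such a graph, every other $f\in R$ ties with $I$ along a curve $\gamma_f\subset U$ of constant complexity. Let $U_R\subseteq U$ be the set where all other functions of $R$ are larger than those of $I$. We bound its complexity as follows.

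* If $U_R$ is nonempty, then $I$ is active.
* If $\gamma_f$ appears on its boundary, then $I\cup\{f\}$ is active.
* If $\gamma_f$ and $\gamma_{f'}$ meet on its boundary within $U$, then $I\cup\{f,f'\}$ is active.

Each curve has $O(1)$ endpoints, singular points and vertical tangencies, and two curves meet $O(1)$ times. Each active set is charged for $O(1)$ graphs. So the vertical decompositions of all the sets $U_R$ have, in total, $O(1)$ pseudo-trapezoids per active set.

The list of a pseudo-trapezoid $\tau$ consists of those $f\in F$ that are smaller than the functions of $I$ at $(s,y(s))$ for some $s\in\tau$. It is disjoint from $R$. Each $\tau$ is defined by $O(1)$ functions, so there are $n^{O(1)}$ possible lists. By a union bound, with probability at least $1/2$ every list that occurs has size $O(k\log n/r)\le k/r^{1-\delta}$. We resample until this holds, which at most doubles probabilities. This proves 1 and 3.

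A query needs the function $g$ from Lemma 8 and the pseudo-trapezoids of $y$ and $y'$ that contain $s$. These are determined by $r^{O(1)}$ tests of four kinds: comparing two functions, ordering two points on the ray, ordering points on a tie curve or side, and testing $s\in\tau$. Each test involves $O(1)$ objects. By quantifier elimination, it depends on the signs of $O(1)$ constant-degree polynomials in $(s,t)$. We build a point location structure for all these polynomials and store the outcome in each cell. Lemma 8 then gives 2.

All steps can be done by brute force in $kr^{O(1)}$ time. ∎

**Lemma 10.** *Let $Z$ be the number of four-element subsets of $F$ that tie in $\Gamma$. Minimum queries in $\Gamma$ can be answered in $O(\log n)$ time at cost*

* *(a) $O^*(k^4)$, or*
* *(b) $O^*(k^2q^2+Zk/q)$, for any chosen $q\ge1$.*

*Proof.* (a) Apply Lemma 9 recursively to the lists. For a set of at most $r$ functions, use point location among their pairwise tie surfaces. The depth is constant and a query visits two children per node, so it takes $O(\log n)$ time.

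By Lemma 7, there are $O(r^{(4+\delta)i})$ nodes at depth $i$, each with at most $k/r^{(1-\delta)i}$ functions. As $k\le n^2$, every depth that occurs satisfies $r^i=O^*(k)$. The cost is therefore $O^*(k^4)$.

(b) If $k\le q$, use (a). Otherwise process a node with $k'$ functions as follows.

1. If $k'\le\max\{q,r\}$, use (a).
2. Otherwise apply Lemma 9. If four functions of the sample tie in $\Gamma$, discard the sample and use (a).
3. Otherwise there are $O(r^{2+\delta})$ lists, of total length $O(k'r^{1+2\delta})$. Call a function *popular* if it lies in more than $r^{1+3\delta}$ lists. Delete the popular functions from all lists and put them in one extra child, which every query visits. Recurse on all children.

Setting aside functions that lie in too many lists is an idea of Chan [4]. There are $O(k'/r^\delta)$ popular functions, so the depth is $O(1/\delta^2)$. A query visits three children per node and takes $O(\log n)$ time.

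The *rank* of a node is the number of steps into lists on its path from the root. There are $O(r^{(2+\delta)i})$ nodes of rank $i$. Each has at most $k/r^{(1-\delta)i}$ functions, and each function occurs in $O(r^{(1+3\delta)i})$ of them. Only nodes with more than $q$ functions have children, so $r^i=O^*(k/q)$. Hence there are $O^*((k/q)^2)$ nodes in all, and each function occurs in $O^*(k/q)$ of them.

It follows that all applications of Lemma 9 cost $O^*(k^2/q)$, and the leaves of step 1 cost $O^*(k^2q^2)$.

A node with $Z'$ tying quadruples stops in step 2 with probability $O(Z'(r/k')^4)$, and then costs $O^*(k'^4)$. Its expected contribution is $O^*(Z')$. Each quadruple occurs in $O^*(k/q)$ nodes, so these contributions sum to $O^*(Zk/q)$. ∎

## 6 A data structure when the candidate functions are given

We now drop the assumption that all functions are valid.

**Lemma 11.** *Let $F$ consist of $k$ functions with $\mu_f\le\mu\le n^2$. At cost $O^*(\mu^2k^4+\mu^4k^2)$, we can store $F$ so that the smallest function of $F$ valid at a query is found in $O(\log n)$ time.*

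*Proof.* Build an outer cutting tree on the sets $X_f$. For each of its cells $\Delta$, build an inner cutting tree on the sets $Y_f$ of the functions in its canonical subset. An inner cell $\Delta'$ gives a product $\Gamma=\Delta\times\Delta'$ and a canonical set $F_\Gamma$ of functions valid on $\Gamma$.

Store each nonempty $F_\Gamma$ by Lemma 10(b), with $q=\max\{1,k/\mu\}$. The valid functions of a query are partitioned among $O(1)$ sets $F_\Gamma$, so the query time is $O(\log n)$.

There are $O(1)$ pairs of thresholds. Fix an outer threshold $j$ and an inner threshold $j'$, and let all sums range over the corresponding products $\Gamma$.

**Sizes of the canonical sets.** There are $O^*((k\mu/j)^2)$ outer cells. Each has at most $rj$ functions, and hence $O^*((j\mu/j')^2)$ inner cells. Also $|F_\Gamma|\le\min\{k,rj,rj'\}$. Therefore
$$\sum_\Gamma|F_\Gamma|^2=O^*(\mu^4k^2). \tag{3}$$
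The same bound covers the construction of the cutting trees.

**Number of ties.** Fix four functions. Their tie set has dimension at most one and constant complexity. We split it into $O(1)$ arcs such that each arc projects, in both the $s$-plane and the $t$-plane, either to a point or injectively to a convex arc.

Follow one such arc down the outer tree to threshold $j$, and then down the inner trees to threshold $j'$, cutting it at cell boundaries. Suppose it has $A$ pieces before the step to threshold $i$. Each piece lies in one cell, and the lines used in that cell come from a fixed multiset of at most $3k\mu$ lines. By Lemma 6 and (2), the expected number of pieces after the step is
$$O(\log^2n)\,(A+k\mu/i).$$
This holds even though pieces in different outer cells meet different inner trees.

There are $O(1)$ steps. So the four functions tie in $O^*(1+k\mu/\min\{j,j'\})$ products in expectation. Let $Z_\Gamma$ count the quadruples of $F_\Gamma$ that tie in $\Gamma$. Summing over at most $k^4$ quadruples and using the bound on $|F_\Gamma|$ gives
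$$\mathbb E\sum_\Gamma Z_\Gamma\,|F_\Gamma|=O^*(\mu k^5). \tag{4}$$

**Total cost.** By Lemma 10(b), (3) and (4), the cost is $O^*(\mu^4k^2q^2+\mu k^5/q)$. This is $O^*(\mu^2k^4)$ if $k\ge\mu$, and $O^*(\mu^4k^2)$ otherwise. ∎

## 7 A two-point shortest path data structure

It remains to give each query about $n$ candidate functions. That so few candidates suffice was observed by Chiang and Mitchell [6] and used in [3]. Lemma 5 lets us select them at a cost that does not depend on the complexity of the sets $C_f$.

**Lemma 12.** *Let $G$ consist of $N$ functions with $\mu_f\le\mu=O(rn)$. At cost $O^*(N^2\mu^2n^2)$, we can build a structure with $O(\log n)$ query time and the following guarantee. It returns only valid functions, and if some valid $f\in G$ has $s\in C_f$, it returns one with value at most $f(s,t)$.*

*Proof.* Build a cutting tree on the trapezoids of Lemma 5. At each node, store the labels of its canonical subset by Lemma 11. A query searches this tree with $s$ and queries the $O(1)$ structures on its path. If $s\in C_f$, one of them contains $f$.

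There are $O^*((N/j)^2)$ nodes with threshold $j$. All trapezoids of a canonical subset contain its cell, so Lemma 5 shows that the subset has $k=O^*(\min\{j,n\})$ labels. These nodes therefore cost
$$O^*\!\big((N/j)^2\,k^2\,(\mu^2k^2+\mu^4)\big)=O^*\!\big(N^2(\mu^2n^2+\mu^4)\big)=O^*(N^2\mu^2n^2).\qquad∎$$

**Proof of Theorem 1.** For each power $\mu$ of $r$, form the class of functions with $\mu/r<\mu_f\le\mu$. By (1), there are $O(1/\delta)$ nonempty classes. Each has $\mu=O(rn)$ and $N=O(rn^2/\mu)$ functions. Storing a class by Lemma 12 costs $O^*(N^2\mu^2n^2)=O^*(n^6)$.

A query first tests whether $s$ sees $t$. If not, it takes the smallest answer over all classes, in $O(\log n)$ time. Every answer is at least $d(s,t)$, and by Observation 4 one of them equals $d(s,t)$. The path consists of $su_f$, a stored shortest path from $u_f$ to $v_f$, and $v_ft$.

Choose $\delta$ so that the hidden factor is $O(n^\varepsilon)$. Restarting the construction whenever it exceeds twice its expected cost makes the space bound worst-case. ∎

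## 8 Space-time trade-off

**Proof of Theorem 2.** Split each class into at most $\ell$ groups of size at most $\lceil N/\ell\rceil$, and store each group by Lemma 12. A query visits all groups in $O(\ell\log n)$ time.

The squares of the group sizes sum to at most $N(N/\ell+1)$. Since $N\mu=O^*(n^2)$ and $\mu=O^*(n)$, the cost is $O^*(n^6/\ell+n^5)$. This is $O^*(n^6/\ell)$ for $\ell\le n$. ∎

## 9 Lower Bounds

We prove Theorem 3. Assume $L\ge2$ and put $W=100L^7$.

**Construction.** Take the box $[-2WL,3WL]\times[-2L^2,2L^2]$. Block it with two vertical walls, over $[0,1]$ and over $[W+1,W+2]$.

For each $x\in A$, cut a V-shaped channel of width $W^{-3}$ through the first wall. Both ends are at height $x$, and its center line has length $1.1-x^2/(2W)$. Do the same in the second wall for each $y\in B$. Each channel stays within $1/4$ of its height, so the channels are disjoint. The domain has $O(n)$ vertices.

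For a query $(a,b,c)$, use
$$s=(-Wb/a,\;-c/a),\qquad t=(W+2+Wa/b,\;c/b).$$

**Correctness.** Put $K=W(1+a/b+b/a)+2.2$. Consider the shortest route through channels $x$ and $y$. Its three straight legs have horizontal extent $z\ge W/L$ and vertical extent $h\le2L^2$. We use
$$0\le z+\frac{h^2}{2z}-\sqrt{z^2+h^2}\le \frac{h^4}{8z^3}\le\frac{2L^{11}}{W^3}.$$
The channel widths add an error of at most $20W^{-3}$. So, up to a total error below $1/(4WL^2)$, the route has length
$$K+\frac1{2W}\Big[\frac ab\Big(x+\frac ca\Big)^2-x^2+(x-y)^2-y^2+\frac ba\Big(y-\frac cb\Big)^2\Big]
=K+\frac{(ax+c-by)^2+c^2}{2Wab}.$$

This length is less than $K+1$. A path that traverses some wall three times has length at least $K+1.8$. So $d(s,t)$ is attained by one of the routes above.

**Conclusion.** The integer $(ax+c-by)^2$ is either zero or at least one, and $ab\le L^2$. Hence the line contains a point of $A\times B$ exactly when
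$$d(s,t)<K+\frac{c^2}{2Wab}+\frac1{4WL^2}.$$
One distance query therefore answers the product line query. ∎
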